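# The Borsuk–Ulam theorem for compact groups from a single simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Dąbrowski and Tobolski proved that a compact locally trivial principal bundle $X$, with nontrivial compact structure group $G$, admits no equivariant map $X*G\to X$. We give a short proof. The new step uses Brouwer's fixed point theorem on one simplex of the Milnor join, and it disposes of all infinite profinite groups without any group theory. The remaining groups reduce by averaging to the classical theorem for $\mathbb Z/p$. We also give a direct proof, without Menger compacta, of the same authors' reduction of the weak Hilbert–Smith conjecture to a Borsuk–Ulam statement.

## 1. Introduction

Maps are continuous, groups are Hausdorff, and groups act on the left. Points of the join $X*G$ are written $[x,g,s]$ with $0\le s\le 1$, where $g$ is forgotten at $s=0$ and $x$ is forgotten at $s=1$. The group acts diagonally. Put $E_NG=G^{*(N+1)}$.

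The main theorem of [CDT] (Theorems 1.1 and 1.3 of the arXiv version) is the following.

**Theorem A.** *Let $G$ be a nontrivial compact group.*

*(a) If $X$ is a nonempty compact Hausdorff $G$-space and $X\to X/G$ is a locally trivial principal $G$-bundle, then there is no $G$-map $X*G\to X$.*

*(b) For every $n\ge0$, there is no $G$-map $E_{n+1}G\to E_nG$.*

### Previous work

For finite groups the theorem is classical [D], [Ma, §6.2]. For profinite groups, (b) is an unpublished theorem of Bestvina and Edwards. Baum, Dąbrowski and Hajac [BDH] conjectured (a) for all free actions. Chirvasitu and A. Dąbrowski [CD] recently disproved this conjecture for the $p$-adic integers $\mathbb Z_p$, so local triviality is essential.

The only proof of Theorem A that I know is the one in [CDT], which extends the Bestvina–Edwards argument. It quotes the case of groups with torsion and treats torsion-free groups in two stages.

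1. It embeds $\mathbb Z^n$ in $G$ so that it injects into the group of path components. This uses the structure theorem for compact connected groups, Pontryagin duality, and the computation of $\pi_0(\widehat{\mathbb Q})\cong\operatorname{Ext}(\mathbb Q,\mathbb Z)$.
2. It builds a flat $G$-bundle over the $n$-torus and shows that the bundle is nontrivial over every essential loop. Universality of the Milnor bundle and the Lusternik–Schnirelmann category of the torus then give a contradiction.

### What is new

The proof in Section 2 needs neither stage. Like Bestvina and Edwards, we look for a path in a trivializing set that joins two points of one orbit. We obtain it from a path in a single simplex that touches every facet, by changing the vertex labels one at a time (Proposition 2). To my knowledge this argument is new. It also proves (b) for many noncompact groups.

The proof ends with a passage to a Lie quotient. That idea comes from Chirvasitu and Passer [CP, Lemma 3.3] and is used for $\widehat{\mathbb Q}$ in [CD]. We carry it out in full.

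Section 3 gives a direct proof of the Hilbert–Smith application in [CDT]. It is not needed for Theorem A.

### Tools for Theorem A

We use Brouwer's fixed point theorem, Haar measure, and three textbook facts.

* **Peter–Weyl.** Every identity neighbourhood in a compact group contains the kernel of a finite-dimensional unitary representation.
* **Compact matrix groups.** The identity component of a closed subgroup of a unitary group is generated by one-parameter subgroups, and the closure of each of these is a torus.
* **Borsuk–Ulam for $\mathbb Z/p$** ([D], [Ma, Theorem 6.2.6]). Let $h$ have prime order $p$, and let $\zeta\neq1$ be a $p$-th root of unity. Every map $w:E_{2m}\langle h\rangle\to\mathbb C^m$ with $w(hz)=\zeta w(z)$ has a zero.

## 2. Proof of Theorem A

Let $\Delta^N=\{(t_0,\dots,t_N):t_j\ge0,\ \sum t_j=1\}$. We write the points of $E_NG$ as
$$[t;g_0,\dots,g_N],\qquad t\in\Delta^N,\quad g_j\in G,$$
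where the *label* $g_j$ is forgotten on the facet $t_j=0$. The group $G$ multiplies all labels on the left. This commutes with the action $z\mapsto zk$ of $G^{N+1}$, which multiplies the labels separately on the right.

Call an invariant open subset $U$ of a $G$-space *trivializing* if there is a $G$-map $U\to G$. Preimages of trivializing sets under $G$-maps are trivializing. The $n+1$ sets $\{t_j>0\}$ cover $E_nG$ and are trivializing via the labels $g_j$. Thus (b) is the case $X=E_nG$ of (a).

We begin with a classical form of Lebesgue's covering theorem.

**Lemma 1.** *If $N$ open sets cover $\Delta^N$, then one of them contains a path that meets every facet.*

*Proof.* Suppose not. The components of the given sets are open and path connected, so each component misses some facet $t_j=0$. Assign one such $j$ to each component, and let $W_j$ be the union of the components assigned $j$. A point lies in at most $N$ components, hence in at most $N$ of the sets $W_0,\dots,W_N$.

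Let $\psi_0,\dots,\psi_N$ be a partition of unity subordinate to the $W_j$. At each point some $\psi_j$ vanishes, and $t_j=0$ implies $\psi_j(t)=0$. By Brouwer's theorem there is $t\in\Delta^N$ with $t_{j-1}=\psi_j(t)$ for all $j$ modulo $N+1$. Some coordinate of this $t$ vanishes, and $t_j=0$ implies $t_{j-1}=0$. So all its coordinates vanish, which is absurd. ∎

**Proposition 2.** *If $N$ trivializing sets cover $E_NG$, then the identity component $G^\circ$ is open in $G$.*

*Proof.* Pull the cover back along $t\mapsto[t;e,\dots,e]$ and apply Lemma 1. We get a trivializing set $U$ and a compact connected set $\Gamma\subset\Delta^N$, meeting every facet, such that $[t;e,\dots,e]\in U$ for all $t\in\Gamma$. Since $\Gamma$ is compact, there is a neighbourhood $V$ of $e$ with
$$[t;g_0,\dots,g_N]\in U\qquad\text{for all }t\in\Gamma\text{ and }g_0,\dots,g_N\in V.$$

Fix $v\in V$ and consider the connected subsets
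$$\Gamma_j=\big\{[t;\underbrace{v,\dots,v}_{j},e,\dots,e]:t\in\Gamma\big\}\subset U,\qquad 0\le j\le N+1.$$
The sets $\Gamma_j$ and $\Gamma_{j+1}$ intersect, because only the label $g_j$ changes and $\Gamma$ meets the facet $t_j=0$. So $\bigcup_j\Gamma_j$ is connected. As $\Gamma_{N+1}=v\Gamma_0$, this union contains both $z$ and $vz$ for any $z\in\Gamma_0$.

Applying a $G$-map $\varphi:U\to G$, we see that $\varphi(z)$ and $v\varphi(z)$ lie in the same component of $G$. Hence $v\in G^\circ$. Thus $V\subset G^\circ$, and the subgroup $G^\circ$ is open. ∎

This already proves the Bestvina–Edwards theorem. A $G$-map $E_{n+1}G\to E_nG$ gives a cover of $E_{n+1}G$ by $n+1$ trivializing sets, so $G$ cannot be infinite and profinite.

**Proof of Theorem A(a).** Suppose there is a $G$-map $X*G\to X$. Starting with an orbit map $f_0:G\to X$, define $G$-maps $f_N:E_NG\to X$ for all $N$ by
$$f_{N+1}:\ E_NG*G\xrightarrow{\ f_N*\mathrm{id}\ }X*G\longrightarrow X.$$
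Cover $X$ by trivializing sets $U_1,\dots,U_r$, with $G$-maps $\varphi_i:U_i\to G$.

*Step 1: a representation.* The sets $f_r^{-1}(U_i)$ cover $E_rG$, so $G^\circ$ is open by Proposition 2. Hence either $G$ is finite or $G^\circ\ne\{e\}$. Choose a unitary representation $\rho:G\to \mathrm U(q)$ that is faithful in the first case and nontrivial on $G^\circ$ in the second.

Let $(\lambda_i)$ be a partition of unity subordinate to $(U_i)$, pulled back from $X/G$. The $q\times qr$ block matrix
$$F(x)=\Big(\sqrt{\lambda_1(x)}\,\rho(\varphi_1(x))\ \Big|\ \cdots\ \Big|\ \sqrt{\lambda_r(x)}\,\rho(\varphi_r(x))\Big),$$
whose $i$-th block is zero outside $U_i$, depends continuously on $x$. Put $N=2qr$ and $A=F\circ f_N$. Then
$$A(gz)=\rho(g)A(z),\qquad A(z)A(z)^*=I.$$

*Step 2: averaging.* Since $E_NG$ is compact, there is a neighbourhood $V$ of $e$ such that, in operator norm,
$$\|A(zk)-A(z)\|\le\tfrac12\qquad\text{for all }z\in E_NG,\ k\in V^{N+1}.$$
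Choose a finite-dimensional unitary representation $\rho'$ with kernel in $V$, and let $K=\ker(\rho\oplus\rho')$. Then $L=G/K$ is a compact matrix group through which $\rho$ factors. Using normalized Haar measure, set
$$\bar A(z)=\int_{K^{N+1}}A(zk)\,dk.$$
This descends to a map on $E_NG/K^{N+1}=E_NL$, and $\bar A(\ell z)=\rho(\ell)\bar A(z)$ for $\ell\in L$. For every unit row vector $u\in\mathbb C^q$ we have $|uA(z)|=1$, and therefore $|u\bar A(z)|\ge\frac12$.

*Step 3: an element of prime order.* There is $h\in L$ of prime order with $\rho(h)\neq I$. If $G$ is finite this is clear, since $\rho$ is faithful. Otherwise $\rho$ is nontrivial on $L^\circ$, hence on a one-parameter subgroup, hence on a torus in $L$. Elements of prime order are dense in this torus, since its $p$-torsion is a grid of mesh $1/p$. So one of them lies outside $\ker\rho$.

Choose a unit row vector $u$ with $u\rho(h)=\zeta u$ and $\zeta\ne1$. The map
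$$w:E_{2qr}\langle h\rangle\to\mathbb C^{qr},\qquad w(z)=u\bar A(z),$$
has no zero and satisfies $w(hz)=\zeta w(z)$. This contradicts the Borsuk–Ulam theorem for $\mathbb Z/p$. ∎

**Remark.** Proposition 2 does not use compactness of $G$. So (b) holds for *every topological group whose identity component is not open*. An example is $\mathbb Q$ with its usual topology. It contains no copy of $\mathbb Z^2$, so the torus argument does not apply to it.

## 3. The Hilbert–Smith application

In this section manifolds are nonempty, finite-dimensional, separable and metrizable. The weak Hilbert–Smith conjecture, as stated in [CDT], says that a locally compact group $G$ acting freely and properly on a connected manifold $M$, with $\dim M/G<\infty$, is a Lie group. A proof of the full Hilbert–Smith conjecture has been announced in [O]; we do not use it.

In [CDT] the weak conjecture is deduced from the conjecture of [BDH], using Dranishnikov's actions on Menger compacta and two theorems of Ageev [A]. Since the unrestricted conjecture of [BDH] is false, we prove the implication in a form that needs only its finite-dimensional case. The counterexamples for $\mathbb Z_p$ in [CD] are infinite-dimensional.

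**Theorem B.** *Suppose a locally compact non-Lie group $G$ acts freely and properly on a connected manifold $M$, with $\dim M/G<\infty$. Then there are a subgroup $H\cong\mathbb Z_p$, a nonempty compact $H$-invariant set $X\subset M$ with $\dim X/H<\infty$, and an $H$-map $X*H\to X$.*

We use a standard observation, recalled in [CD, §1]. If $c:X\times[0,1]\to X$ is a homotopy from an $H$-map to a constant map, then
$$[x,h,s]\longmapsto h\,c(h^{-1}x,s)\tag{1}$$
is an $H$-map $X*H\to X$.

It therefore suffices to map $X$ equivariantly into a Euclidean ball contained in $X$. For small $H$ a constant map is almost equivariant. We correct it by successive approximation, in the spirit of Michael's selection theorem [Mi].

### Setup

By the classical reduction of the Hilbert–Smith conjecture, a locally compact non-Lie group acting effectively on a connected manifold contains a copy of $\mathbb Z_p$ for some prime $p$ [L], [T]. Fix such a subgroup $P\subset G$ and a $P$-invariant metric $d$ on $M$.

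Identify an open set $W\subset M$ with a Euclidean space, with origin $o$ and closed unit ball $C$. Let $B\subset C$ be a closed $d$-ball of radius $R>0$ about $o$. Put $X=PC$.

Let $H$ be any open subgroup of $P$, so $H\cong\mathbb Z_p$. Since the action is free and proper, the $G$-orbits are closed and homeomorphic to $G$. Thus the fibres of the closed map $X/H\to M/G$ embed in $H\backslash G$. The formula $\dim G=\dim H+\dim G/H$ for second countable locally compact groups [Y] bounds their dimension by $\dim G\le\dim M$.

For a closed map of separable metrizable spaces, the dimension of the source is at most that of the target plus the largest dimension of a fibre [HW, Theorem VI 7]. Hence
$$\dim X/H\le n:=\dim M/G+\dim M.$$
The number $n$ does not depend on $H$.

Define the *defect* of a map $f:X\to M$ by
$$D(f)=\max_{h\in H,\ x\in X}d\big(f(hx),hf(x)\big).$$

**Lemma 3.** *For every $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon]$, independent of $H$, with the following property. Every map $f:X\to B$ with $D(f)<\delta(\varepsilon)$ is within uniform distance $\varepsilon$ of maps $X\to M$ of arbitrarily small defect.*

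*Proof.* We first show by induction on $j$ that for every $\varepsilon>0$ there is $\delta_j(\varepsilon)\in(0,\varepsilon]$, independent of $H$, such that $D(f)<\delta_j(\varepsilon)$ yields an $H$-map
$$\Phi_j:E_jH\times X\to M\qquad\text{with}\qquad d\big(\Phi_j(z,x),f(x)\big)<\varepsilon.$$
For $j=0$ take $\delta_0(\varepsilon)=\varepsilon$ and $\Phi_0(h,x)=hf(h^{-1}x)$.

For the inductive step, use compactness of $B$ to choose $\eta>0$ such that, whenever $b\in B$ and $d(a,b)<\eta$, we have $a\in W$ and the segment from $a$ to $b$ stays within $\varepsilon/2$ of $b$. Put $\delta_{j+1}(\varepsilon)=\min(\delta_j(\eta),\varepsilon/2)$. Take $\Phi_j$ within $\eta$ of $f$, and define
$$\Phi_{j+1}([z,h,s],x)=h\Big((1-s)\,\Phi_j(h^{-1}z,h^{-1}x)+s\,f(h^{-1}x)\Big).$$
This is independent of $h$ at $s=0$ and of $z$ at $s=1$, so it defines a map, which is equivariant. Its value is within $\varepsilon/2$ of $hf(h^{-1}x)$, hence at distance less than $\varepsilon$ from $f(x)$. This completes the induction. Set $\delta=\delta_n$.

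Now let $K$ be an open subgroup of $H$. Then $X/K\to X/H$ is a finite regular covering with group $H/K$. Since $\dim X/H\le n$, a cover of $X/H$ by evenly covered open sets has a finite open refinement consisting of $n+1$ families of pairwise disjoint sets. Taking the union of each family, we cover $X/K$ by $n+1$ trivializing sets. With a partition of unity, these give an $H$-map $X\to E_n(H/K)$.

Replace each label by a fixed coset representative. This gives a map $\sigma:X\to E_nH$ with $\sigma(hx)\in h\sigma(x)K^{n+1}$. The map $f'(x)=\Phi_n(\sigma(x),x)$ is within $\varepsilon$ of $f$, and
$$D(f')\le\max\big\{d\big(\Phi_n(zk,x),\Phi_n(z,x)\big):z\in E_nH,\ x\in X,\ k\in K^{n+1}\big\}.$$
Since $\Phi_n$ does not depend on $K$, compactness shows that the right side tends to $0$ as $K$ shrinks. ∎

**Proof of Theorem B.** Put $\varepsilon_i=2^{-i-1}R$ for $i\ge0$. Choose $H$ so small that the constant map $f_0\equiv o$ has defect less than $\delta(\varepsilon_0)$. Lemma 3 gives, successively, maps $f_{i+1}$ within $\varepsilon_i$ of $f_i$ with $D(f_{i+1})<\delta(\varepsilon_{i+1})$. They all take values in $B$, because $\sum\varepsilon_i=R$.

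The maps converge uniformly to a map $f:X\to B\subset C\subset X$ of defect zero. Apply (1) to $c(x,s)=(1-s)f(x)$. ∎

**Remark (Menger compacta).** The proof bypasses the following intermediate theorem of [CDT]. Let a zero-dimensional compact group $G$ act freely on the Menger compacta $\mu^m$ and $\mu^n$, with $m>n$ and $\dim\mu^n/G\le m$. Then a $G$-map $\mu^m\to\mu^n$ yields a $G$-map $\mu^n*G\to\mu^n$.

This also follows from (1), using the same input as [CDT]. That input is Ageev's theorem [A, Theorem 1] that every free $G$-compactum with orbit space of dimension at most $m$ maps equivariantly to $\mu^m$. The resulting $G$-map $\mu^n\to\mu^m$ is nullhomotopic, because $\dim(\mu^n\times[0,1])\le m$ and $\mu^m$ is an absolute extensor for compacta of dimension at most $m$ [B]. Compose it with $\mu^m\to\mu^n$ and apply (1).
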